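\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\Up}{\mathsf{U}}
\newcommand{\Dn}{\mathsf{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\title{The Entire Spectrum of Random Walks on\\ One-Sided High Dimensional Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a two-sided local spectral expander, the eigenvalues of the down-up walk lie in narrow strips and its eigenspaces are known approximately. For general one-sided expanders, which include all matroids, the known results are inequalities. We describe the entire spectrum and the eigenspaces on every sufficiently strong one-sided expander.

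Apart from a number of exceptions that does not depend on the size of the complex, each eigenvalue of the Laplacian of the walk is close to $|\tau|$ plus an eigenvalue of the link of a nonempty face $\tau$. On thick complexes the converse holds as well, and multiplicities are comparable to the number of such faces. For any fixed energy and accuracy, the number of exceptions and the required expansion are polynomial in the dimension. The eigenvectors are approximately sums of lifted local eigenvectors, taken from a space of bounded dimension in each link. Strips do not exist in general: the spectrum can fill an interval.

The proofs rest on a mixing lemma for matrix-valued cochains. The same lemma shows that all swap walks of a strong one-sided expander have bounded threshold rank, and extends the approximation algorithm for $k$-CSPs on two-sided expanders to one-sided expanders.
\end{abstract}

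\section{Introduction}

Local-to-global theorems derive the convergence of high dimensional random walks from the expansion of links~\cite{KM,DK,KO,AL}. For the spectral gap, it is enough to bound the eigenvalues of the links from above. This \emph{one-sided} assumption is the one available for matroids~\cite{ALOV} and for Ramanujan complexes in their top dimension.

Much less is known beyond the spectral gap. If the negative eigenvalues of the links are small as well, the walk has an approximate eigendecomposition and its spectrum lies in strips~\cite{DDFH,KO,BHKL}. Partite complexes have an approximate Efron--Stein decomposition~\cite{GLL}. For general one-sided expanders there are upper bounds on the number of large eigenvalues~\cite{ALOV,AL}, and upper bounds on the quadratic form of the walk in terms of the structure of a cochain~\cite{KO,GK}. Gotlib and Kaufman~\cite{GK}, whose work is our starting point, note that no description of the eigenspaces is available in this case, exact or approximate, and design their argument to do without one. We give such a description.

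\paragraph{A local-to-global theorem for all eigenvalues} No fixed list of values can describe the spectrum of a one-sided expander. We show that the spectrum is instead inherited from the links, up to boundedly many eigenvalues.

\paragraph{Approximate eigendecomposition} In the two-sided theory a cochain is described by one number for each face. In the one-sided theory we describe it by one vector of bounded dimension for each face, and the walk acts on that vector through the link.

\paragraph{Swap walks} The swap walks of~\cite{AJT,DD} expand on two-sided expanders, but they can be disconnected on one-sided ones. We show that their expansion fails in only boundedly many directions.

\medskip
We need some definitions to state the results. Faces are indexed by their number of vertices.

\begin{definition}[Weighted complex, link]
A \emph{complex $X$ of rank $k$} is a finite family of $k$-element sets, called facets, together with all their subsets and a probability distribution of full support on the facets. The set $X(j)$ of faces with $j$ vertices carries the distribution of a uniformly random $j$-subset of a random facet. The \emph{link} $X_\tau$ is the complex of rank $k-|\tau|$ whose random facet is $\sigma\setminus\tau$, for a random facet $\sigma$ conditioned on containing $\tau$. We write $p(\tau)=\Pr[\tau\subseteq\sigma]$.
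\end{definition}

\begin{definition}[Local spectral expander]
For $|\tau|\le k-2$, let $A_\tau$ be the non-lazy random walk on the weighted graph formed by the vertices and edges of $X_\tau$. For $0<\lambda\le1$, we call $X$ a (one-sided) \emph{$\lambda$-expander} if the second largest eigenvalue of every $A_\tau$ is at most $\lambda$. We call $X$ \emph{$\theta$-thick} if, in the link of every face in $X(k-1)$, each vertex has probability at most $\theta$.
\end{definition}

The bases of a matroid, with the uniform distribution, form a $\lambda$-expander for every $\lambda>0$~\cite{ALOV}.

\begin{definition}[Localization, lift]
Let $C^j(X)$ be the space of functions (cochains) on $X(j)$, with the inner product given by the distribution on $X(j)$. Put $C(X)=C^k(X)$. The \emph{localization} of a cochain $f$ to $\tau$ is $f_\tau(\omega)=f(\tau\cup\omega)$. The \emph{lift} of $g\in C(X_\tau)$ is the cochain $\iota_\tau g\in C(X)$ that equals $g(\sigma\setminus\tau)$ if $\tau\subseteq\sigma$, and $0$ otherwise.
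\end{definition}

\begin{definition}[Down-up walk, Laplacians]
The operator $\Up:C^{j-1}\to C^j$ averages over subfaces. Its adjoint is $\Dn f(\rho)=\E f_\rho$. The \emph{down-up walk} is $\Up\Dn$ on $C(X)$. Put
\[
M=k\,\Up\Dn,\qquad L=k-M .
\]
Let $M_\tau,L_\tau$ be the same operators for $X_\tau$ (both are $0$ if $\tau$ is a facet), and put
\[
H_\tau=|\tau|+L_\tau=k-M_\tau .
\]
\end{definition}

An eigenvalue $\mu\in[0,k]$ of $L$ corresponds to the eigenvalue $1-\mu/k$ of the walk. The up-down walk $\Dn\Up$ on $C^{k-1}$ has the same nonzero spectrum, and walks in lower dimensions are covered by passing to a skeleton. On a strong two-sided expander, $\spec L$ is close to $\{0,1,\dots,k\}$.

\subsection{Main Results}

Throughout, $k\ge2$ and $0<\eps\le1$. For a closed set $I\subseteq\mathbb R$, let $I^\eps$ be its closed $\eps$-neighborhood, and let
\begin{align*}
\cN(I)&=\text{the number of eigenvalues of $L$ in $I$, with multiplicity},\\
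\cF(I)&=\text{the number of nonempty faces $\tau$ such that $\spec H_\tau$ meets $I$}.
\end{align*}

\begin{theorem}[The entire spectrum]\label{thm:spectrum}
There is an absolute constant $C$ with the following property. Let $X$ have rank $k$, let $1\le\ell\le k$ be an integer, let $I\subseteq[0,\ell]$ be closed, and put
\[
R=\min\Big\{(2/\eps)^{C^k},\ k^{(2\ell/\eps)^{C\ell}}\Big\}.
\]
\begin{enumerate}
\item If $X$ is a $(1/R)$-expander, then $\cN(I)\le R\,(1+\cF(I^\eps))$.
\item If $X$ is $\frac{\eps^2}{2k^2}$-thick, then $\cN(I^\eps)\ge \cF(I)/(2k^\ell)$.
\end{enumerate}
\end{theorem}

In particular, on a $(1/R)$-expander all but $R$ of the eigenvalues in $[0,\ell]$ lie within $\eps$ of $\bigcup_{\tau\neq\emptyset}\spec H_\tau$. The choice $\ell=k$ covers the whole spectrum. The bound $R$ is polynomial in $1/\eps$ when $k$ is fixed, and polynomial in $k$ when $\ell$ and $\eps$ are fixed.

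\begin{theorem}[Approximate eigendecomposition]\label{thm:decomposition}
For all $k,\eps$ there is $R'=R'(k,\eps)$ such that the following holds for every $(1/R')$-expander $X$ of rank $k$. For each face $\tau$ there are a subspace $\cE_\tau\subseteq C(X_\tau)$ of dimension at most $R'$ and a linear map $g_\tau:C(X)\to\cE_\tau$ such that, for every unit $f\in C(X)$, the cochains $f^{(j)}=\sum_{\tau\in X(j)}\iota_\tau g_\tau(f)$ satisfy:
\begin{enumerate}
\item $\norm{f-\sum_{j=0}^kf^{(j)}}\le\eps$ and $\sum_\tau p(\tau)\norm{g_\tau(f)}^2\le1$.
\item $\norm{Lf^{(j)}-\sum_{\tau\in X(j)}\iota_\tau H_\tau g_\tau(f)}\le\eps$ for every $j$.
\item $\sum_\tau p(\tau)\norm{g_\tau(Lf)-H_\tau g_\tau(f)}^2\le\eps^2$.
\end{enumerate}
\end{theorem}

Suppose that $Lf=\mu f$. By item 3, the $g_\tau(f)$ are on average approximate eigenvectors of the $L_\tau$, with eigenvalues $\mu-|\tau|$. By item 2, each level $f^{(j)}$ is then an approximate eigenvector of $L$. The two-sided decomposition of~\cite{DDFH,KO} has this form, with $\cE_\tau$ the constant functions.

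Theorem~\ref{thm:spectrum} also settles which of the gaps between the strips survive one-sided expansion. The gap $(0,1)$ survives by~\cite{KO}.

\begin{corollary}[Which gaps survive]\label{cor:gaps}
There is $c=c(\eps)$ such that every $k^{-c}$-expander of rank $k$ has $\cN([1+\eps,2-\eps])\le k^c$. In contrast, for all $k\ge3$ and $\lambda,\eps>0$, there are $\lambda$-expanders of rank $k$ with arbitrarily many eigenvalues in every subinterval of $[2,k]$ of length $\eps$.
\end{corollary}

For $i+j\le k$, the \emph{swap walk} $S_{i,j}:C^j\to C^i$ is given by $S_{i,j}g(\tau)=\E_{\omega\in X_\tau(j)}g(\omega)$. Inequalities between operators of the form $|T|\le W$ are always entrywise.

\begin{theorem}[Threshold rank of swap walks]\label{thm:swap}
If $X$ is a $\lambda$-expander with $\lambda\le\eps^4/4^{ij+4}$, then $S_{i,j}$ has at most $2^{ij+1}/\eps^2$ singular values that are at least $\eps$. The same holds for every $T$ with $|T|\le S_{i,j}$.
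\end{theorem}

Exponential growth in the rank cannot be avoided here: on the complete $k$-partite complex, $S_{i,k-i}$ has $\binom ki$ singular values equal to $1$.

A \emph{$k$-CSP on $X$} over the alphabet $[q]$, $q\ge2$, gives each facet a payoff in $[0,1]$ that depends on the labels of its vertices. The value of a labeling is the expected payoff.

\begin{corollary}[Constraint satisfaction]\label{cor:csp}
On $\lambda$-expanders of rank $k$ with $\lambda\le\eps^4q^{-O(k)}$, a labeling whose value is within $\eps$ of the optimum can be found in time $\exp(q^{O(k)}\eps^{-2}\log(2/\eps))$ times a polynomial in the size of the input.
\end{corollary}

\paragraph{Comparison with earlier work} Alev, Jeronimo and Tulsiani~\cite{AJT} gave such an algorithm for two-sided expanders, and for complexes whose swap walks are assumed to have small threshold rank. Theorem~\ref{thm:swap} derives that assumption from one-sided local expansion. For partite complexes, swap walks between fixed sets of colors expand~\cite{DD}. For graphs, Buhai, Hua, Steurer and V\'ari-Kakas~\cite{BHSV} showed that one-sided expanders have few large negative eigenvalues; see also~\cite{AHRS} for label-extended graphs. Our Lemma~\ref{lem:square} uses the tensor squaring idea of Barak, Raghavendra and Steurer~\cite{BRS}. The passage from an operator to those it dominates is in the spirit of the Dodds--Fremlin theorem~\cite{DF}. The constant $2$ in Lemma~\ref{lem:graph} is the one in the correlation bounds for matroids and Lorentzian polynomials~\cite{HSW,BH}.

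Theorem~\ref{thm:spectrum} is modeled on the Hunziker--van Winter--Zhislin theorem for many-body Schr\"odinger operators, and Section~\ref{sec:fixedk} adapts the Weinberg--van Winter expansion into connected parts (see~\cite{RS}). The operators $z_a$ of Section~\ref{sec:decomposition} are explicit quasi-central approximate units~\cite{Arv}.

\paragraph{Limitations} Our proof gives a very large $R'$, and we do not claim that the levels $f^{(j)}$ are orthogonal. We do not know whether, for fixed $\ell$ and $\eps$, expansion $\lambda=c/k$ is enough in Theorem~\ref{thm:spectrum}.

\subsection{Proof Layout}

Order the vertices of a facet, and let $P_a$ be the projection that resamples the $a$-th vertex. Then $M$ is the restriction of $P_1+\dots+P_k$ to symmetric functions. On a two-sided expander these projections almost commute. On a one-sided expander they can be far from commuting.

\paragraph{Positivity} For functions whose values are positive semidefinite matrices, we show that resampling $a$ and then $b$ is bounded by twice resampling both at once, up to a small error. Every projection preserves such functions, so this inequality can be iterated.

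\paragraph{Words have bounded rank} Apply the inequality to the outer squares of singular vectors. It follows that any product of the $P_a$ is close to an operator of bounded rank, once we fix the coordinates that the product does not touch.

\paragraph{From words to the spectrum} Theorem~\ref{thm:decomposition} comes from a partition of unity built from such products that almost commutes with every $P_a$. The first bound in Theorem~\ref{thm:spectrum} comes from splitting the resolvent according to the coordinates touched. For the second bound, we show that an eigenvector of low energy is visible on small faces. We then descend towards the empty face until we meet a link with a matching eigenvalue.

\section{The Down-Up Operator and Its Localizations}

We have $\ip{f,\iota_\tau g}=p(\tau)\ip{f_\tau,g}$ and $\E_{\tau\in X(j)}\norm{f_\tau}^2=\norm f^2$. Hence $\sum_\tau p(\tau)\norm{f_\tau}^2=2^k\norm f^2$. Splitting $Mf(\sigma)=\sum_{v\in\sigma}\Dn f(\sigma-v)$ according to whether $v\in\tau$ gives
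\begin{equation}\label{eq:local}
H_\tau f_\tau=(Lf)_\tau+\sum_{v\in\tau}(\Dn f_{\tau-v})|_{X_\tau}.
\end{equation}

The next lemma is a standard use of Garland's method, as in~\cite{KO,ALOV,AL}.

\begin{lemma}\label{lem:garland}
Let $X$ be a $\lambda$-expander of rank $k$ and let $f\in C(X)$.
\begin{enumerate}
\item $\ip{f,Lf}\ge(1-k^2\lambda)\Var f$.
\item If $k^2\lambda\le1$, $\norm f=1$ and $\ip{f,Lf}\le\ell$ for an integer $\ell\le k$, then $\norm{\Dn^{k-\ell}f}^2\ge1/(2k^{\ell+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $g\in C^j$ with $1\le j<k$, expanding the square gives
\[
(j+1)\norm{\Up g}^2=\norm g^2+j\E_{\rho\in X(j-1)}\ip{g_\rho,A_\rho g_\rho}\le(1+j\lambda)\norm g^2+j\norm{\Dn g}^2 .
\]
Let $\norm f=1$ and $f_j=\Dn^{k-j}f$. If $f_j\ne0$, put $r_j=j\norm{f_{j-1}}^2/\norm{f_j}^2$. Since $\norm{f_j}^2\le\norm{f_{j+1}}\norm{\Up f_j}$, we get $r_{j+1}\le1+j\lambda+r_j$. Also $r_k=k-\ip{f,Lf}$.

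If $\E f=0$, the least $j$ with $f_j\neq0$ has $j\ge1$ and $r_j=0$. Thus $r_k\le k-1+k^2\lambda$, which proves item 1. For item 2, downward induction gives $r_j\ge j-\ell-\frac12$ and $f_{j-1}\neq0$ for all $j>\ell$. Therefore $\norm{f_\ell}^2=\prod_{j>\ell}(r_j/j)\ge1/(2k^{\ell+1})$.
\end{proof}

\paragraph{Ordered facets} Let $\Omega$ be the probability space of uniformly ordered random facets $x=(x_1,\dots,x_k)$. For $B\subseteq[k]$, a \emph{$B$-fiber} is a subset of $\Omega$ obtained by fixing the coordinates outside $B$. It carries the conditional distribution. Let $P_B$ be the orthogonal projection of $L^2(\Omega)$ that averages over $B$-fibers, and put
\[
P_a=P_{\{a\}},\qquad M_B=\sum_{a\in B}P_a .
\]
If $B'\subseteq B$ then $P_BP_{B'}=P_{B'}P_B=P_B$. A \emph{word} is a product of operators $P_a$. Its \emph{support} is the set of indices $a$ that occur in it.

We identify $C(X)$ with the symmetric functions on $\Omega$, on which $M_{[k]}$ acts as $M$. More generally, suppose that the fixed coordinates of a $B$-fiber form the face $\tau$. Then the symmetric functions on this fiber are $C(X_\tau)$, and $M_B$ acts on them as $M_\tau$.

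\section{A Mixing Lemma for Matrix-Valued Cochains}

Call a function \emph{positive} if its values are positive semidefinite Hermitian matrices of some fixed size. We write $|\cdot|$ for the Hilbert--Schmidt norm of a value, $\ip{f,g}=\E\tr(fg)$, and $\norm f^2=\E|f|^2$. Operators act on each matrix entry separately. We will often use that $\tr(FG)\ge0$ for $F,G\succeq0$. From now on $\delta=8\sqrt\lambda$.

\begin{lemma}\label{lem:graph}
Let $A$ be the random walk on a weighted graph, with second largest eigenvalue at most $\lambda$. For all positive $f,g$,
\[
\ip{f,Ag}\le2\tr(\E f\,\E g)+\delta\norm f\norm g .
\]
\end{lemma}
\begin{proof}
We change basis so that the two means become nearly equal, and then apply the spectral bound to the sum of the two functions.

Assume $\norm f=\norm g=1$, and put $F=\E f$, $G=\E g$, $\eta=\sqrt\lambda$. All values of $f$ and $g$ vanish on $\ker(F+G)$, so we may assume that $F+G$ is invertible. The positive definite matrices $F'=F+\eta G$ and $G'=G+\eta F$ satisfy $\eta F'\preceq G'\preceq F'/\eta$. The matrix
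\[
Y=F'^{-1/2}\big(F'^{1/2}G'F'^{1/2}\big)^{1/2}F'^{-1/2}
\]
is positive definite and satisfies $YF'Y=G'$. If $Yv=sv$, then $s^2v^*F'v=v^*G'v$. So $Y$ and $Y^{-1}$ have operator norm at most $\eta^{-1/2}$.

Put $\tilde f=Y^{1/2}fY^{1/2}$, $\tilde g=Y^{-1/2}gY^{-1/2}$ and $h=\tilde f+\tilde g$. Then $\norm h^2\le4/\eta$. Since $\tr(\tilde f(x)\tilde g(y))=\tr(f(x)g(y))$ and both functions are positive,
\[
2\ip{f,Ag}\le\ip{h,Ah}\le|\E h|^2+\lambda\norm h^2\le|\E h|^2+4\eta .
\]
Both $\E\tilde f$ and $\E\tilde g$ lie between $0$ and $Z=Y^{1/2}F'Y^{1/2}=Y^{-1/2}G'Y^{-1/2}$. As $|F|,|G|\le1$,
\[
|\E h|^2\le4|Z|^2=4\tr(F'G')\le4\tr(FG)+12\eta .\qedhere
\]
\end{proof}

\begin{theorem}[Mixing lemma]\label{thm:mixing}
Let $X$ be a $\lambda$-expander of rank $k$. The inequality
\begin{equation}\label{eq:mixing}
\ip{f,Wg}\le2^n\big(\ip{f,P_Bg}+\delta\norm f\norm g\big)
\end{equation}
holds for all positive $f,g$ on $\Omega$ in each of the following cases:
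\begin{enumerate}
\item $W=P_UP_V$, $B=U\cup V$ and $n=|U\setminus V|\cdot|V\setminus U|$.
\item $W$ is a word with support $B$, and $n=k^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
For products $W,W'$ of projections $P_U$, write $W\prec_nW'$ if
\[
\ip{f,Wg}+\delta\le2^n(\ip{f,W'g}+\delta)
\]
for all positive $f,g$ of norm at most $1$. These relations compose, and their indices add. They are preserved when both sides are multiplied by a projection $P_U$ on the left or on the right, because $P_U$ preserves positivity and does not increase norms.

Let $i=|U\setminus V|$ and $j=|V\setminus U|$. We prove $P_UP_V\prec_{ij}P_{U\cup V}$ by induction on $ij$. If $ij=0$ the operators are equal.

Suppose $U\setminus V=\{a\}$ and $V\setminus U=\{b\}$. Fix the coordinates outside $U\cup V$, and let $\tau$ be the face that they form. Then $P_Uf$ depends only on $x_b$, $P_Vg$ depends only on $x_a$, and $(x_a,x_b)$ is a random ordered edge of $X_\tau$. Apply Lemma~\ref{lem:graph} to $A_\tau$, and average over $\tau$ using Cauchy--Schwarz. This gives $\ip{f,P_UP_Vg}\le2\ip{f,P_{U\cup V}g}+\delta$, as required.

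If $i\ge2$, choose $a\in U\setminus V$ and put $U'=U-a$. Then
\[
P_UP_V=P_UP_{U'}P_V\prec_{(i-1)j}P_UP_{U'\cup V}\prec_jP_{U\cup V}.
\]
The case $j\ge2$ is symmetric. This proves item 1.

For item 2, read the word from left to right. Use $P_UP_a=P_U$ if $a\in U$, and $P_UP_a\prec_{|U|}P_{U+a}$ otherwise.
\end{proof}

For a single vertex there is a bound that is polynomial in the rank.

\begin{lemma}\label{lem:vertex}
Let $X$ be a $\lambda$-expander of rank $k\ge1$, and let $S=S_{k-1,1}$. Every positive $g$ on $X(1)$ satisfies $\norm{Sg}^2\le k|\E g|^2+k^2\lambda\norm g^2$.
\end{lemma}
\begin{proof}
We may assume $k^2\lambda\le1$. Put $f(\sigma)=\sum_{v\in\sigma}g(v)$. The form $\ip{f,Lf}$ is $k$ times the expected variance of $f$ in the link of a face in $X(k-1)$, so it equals $k(\norm g^2-\norm{Sg}^2)$. By positivity, $\Var f\ge k\norm g^2-k^2|\E g|^2$. Lemma~\ref{lem:garland}, applied to each entry, gives
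\[
\norm g^2-\norm{Sg}^2\ge(1-k^2\lambda)\big(\norm g^2-k|\E g|^2\big).\qedhere
\]
\end{proof}

\section{Threshold Rank}

\begin{lemma}\label{lem:square}
Let $T,W$ be operators between the $L^2$ spaces of two finite probability spaces, with $|T|\le W$ and $\norm W\le1$. Suppose that $T$ has $r\ge1$ singular values that are at least $\eps$. Then there are positive $f,g$ of norm $1$ with
\[
|\E f|,\ |\E g|\le r^{-1/2},\qquad \ip{f,Wg}\ge\eps^2 .
\]
\end{lemma}
\begin{proof}
Let $u_i,v_i$ be the corresponding left and right singular vectors. Put $u=r^{-1/2}(u_1,\dots,u_r)$ and $v=r^{-1/2}(v_1,\dots,v_r)$. Define $f=uu^*/|u|$ and $g=vv^*/|v|$, with value $0$ where the denominator vanishes. These have norm $1$. Write $w(x,y)=\Pr[x]\,W(x,y)$. By Cauchy--Schwarz,
\[
\eps^2\le\Big(\sum_{x,y}w(x,y)\,|u(x)^*v(y)|\Big)^2\le\ip{|u|,W|v|}\,\ip{f,Wg}\le\ip{f,Wg}.
\]
Since $\E uu^*$ is $1/r$ times the identity, every Hermitian $Z$ satisfies $\tr(Z\E f)\le\E|Zu|\le|Z|/\sqrt r$. So $|\E f|\le r^{-1/2}$, and likewise for $g$.
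\end{proof}

\begin{corollary}\label{cor:rank}
Let $W,B,n$ be as in Theorem~\ref{thm:mixing}, let $|T|\le W$, and suppose $\lambda\le\eps^4/4^{n+4}$. Then on each $B$-fiber, $T$ has at most $2^{n+1}/\eps^2$ singular values that are at least $\eps$.
\end{corollary}
\begin{proof}
The operators are block diagonal with respect to the $B$-fibers, and \eqref{eq:mixing} holds on each fiber. Lemma~\ref{lem:square} gives $\eps^2\le2^n(1/r+\delta)$, while $2^n\delta\le\eps^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:swap}]
Pass to the skeleton of rank $i+j$, which is again a $\lambda$-expander. View a function $f$ on $X(i)$ as a function of the first $i$ coordinates, and $g$ on $X(j)$ as a function of the last $j$. Then $\ip{f,S_{i,j}g}=\ip{f,P_UP_Vg}$, where $U$ is the set of the last $j$ indices and $V$ is its complement. Conclude as in Corollary~\ref{cor:rank}.
\end{proof}

As a first application we derive the algorithm, by subspace enumeration as in~\cite{ABS}.

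\begin{proof}[Proof of Corollary~\ref{cor:csp}]
For $w\in[q]^k$, let $c_w(x)$ be the payoff of the ordered facet $x$ when it is labeled by $w$. A fractional labeling $y=(y_1,\dots,y_q)$ gives each vertex a distribution on $[q]$. Its value is
\[
\sum_w\E_x\Big[c_w(x)\prod_ay_{w_a}(x_a)\Big].
\]
Put $\eta=\eps/(2kq^k)$ and $T_{a,w}=P_a\,c_w\,P_{[k]-a}$. The right singular vectors of $T_{a,w}$ with singular value at least $\eta$ depend only on $x_a$, so we may regard them as functions on vertices. Let $V$ be their span over all $a$ and $w$. By Corollary~\ref{cor:rank}, $m=\dim V\le kq^k2^k/\eta^2$.

Suppose that the projection of each $y_s-y'_s$ to $V$ has norm at most $\eta$. Then $\norm{T_{a,w}(y_s-y_s')}\le2\eta$. Replacing one factor at a time shows that the values of $y$ and $y'$ differ by at most $2\eta kq^k=\eps$.

Fix an orthonormal basis of $V$, and cover the possible coordinates $[-1,1]^{qm}$ by boxes of side $\eta/\sqrt m$. For each box, use linear programming to find a fractional labeling with coordinates in the box, if there is one. Round the best of these by conditional expectations.
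\end{proof}

\section{Decomposition of the Walk Operator}\label{sec:decomposition}

On a product space the Efron--Stein projections are products of the operators $P_a$ and $1-P_a$. We replace $P_a$ by a larger operator that almost commutes with all the projections.

\begin{lemma}\label{lem:unit}
For every integer $m\ge1$ there are operators $0\preceq z_a\preceq1$ on $L^2(\Omega)$, $a\in[k]$, such that:
\begin{enumerate}
\item $\norm{z_aP_b-P_bz_a}\le1/m$ for all $a,b$, and $\norm{P_a(1-z_a)}\le m^{-1/2}$.
\item Conjugation by a permutation of the coordinates permutes the $z_a$ accordingly.
\item For every $\eta>0$, $z_a$ is within $\eta$ of a finite linear combination of words whose supports contain $a$. This combination depends only on $a,k,m,\eta$, and not on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $u_b=2P_b-1$, a self-adjoint unitary, and $c=1/(2k)$. Define
\[
Q=\sum_{n\ge0}c^n\sum_{b_1,\dots,b_n}u_{b_1}\cdots u_{b_n}P_a\,u_{b_n}\cdots u_{b_1},\qquad
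h(x)=\frac1m\sum_{t=1}^m\frac{x}{x+c^t},\qquad z_a=h(Q).
\]
The series converges geometrically, $\norm Q\le2$, and $Q=P_a+c\sum_bu_bQu_b$. Thus $P_a\preceq Q$ and $u_bQu_b\preceq Q/c$.

The function $h$ is operator monotone, and $h(x/c)-h(x)\le1/m$ because the sum telescopes. So $u_bz_au_b\preceq z_a+1/m$. Conjugating this by $u_b$ gives the opposite bound, hence the commutator estimate. Also $z_a\succeq h(1)P_a\succeq(1-1/m)P_a$, which gives $P_a(1-z_a)^2P_a\preceq P_a(1-z_a)P_a\preceq1/m$.

Item 2 is clear. For item 3, approximate $h$ on $[0,2]$ by a polynomial without constant term, and truncate the series for $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Let $m$ be large, and put $\eta=2k/\sqrt m$. For $J\subseteq[k]$, multiply the $k$ operators $1-z_a$ ($a\in J$) and $z_a$ ($a\notin J$), and let $Z_J$ be the average of this product over all orders of the factors. Then
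\[
\sum_JZ_J=1,\qquad\sum_J\norm{Z_Jf}^2\le\norm f^2 .
\]
The second statement follows from $\norm{z_af}^2+\norm{(1-z_a)f}^2\le\norm f^2$ and convexity. By Lemma~\ref{lem:unit}, $\norm{Z_JP_b-P_bZ_J}\le\eta$ for all $b$, and $\norm{P_aZ_J}\le\eta$ for $a\in J$. With $B=[k]\setminus J$, this gives
\begin{equation}\label{eq:intertwine}
\norm{(M_{[k]}-M_B)Z_J}\le k\eta,\qquad\norm{Z_JM_{[k]}-M_BZ_J}\le2k\eta .
\end{equation}

Let $f$ be symmetric. Restrict $Z_Jf$ to a $B$-fiber whose fixed coordinates form $\tau$. By item 2 of the lemma, the result is symmetric and depends only on $\tau$ and $f$. Call it $\tilde g_\tau(f)\in C(X_\tau)$. Then
\[
\sum_{|J|=j}Z_Jf=\sum_{\tau\in X(j)}\iota_\tau\tilde g_\tau(f),\qquad
\sum_J\norm{Z_Jf}^2=\sum_\tau p(\tau)\norm{\tilde g_\tau(f)}^2,
\]
and $(k-M_B)Z_Jf$ corresponds in the same way to $H_\tau\tilde g_\tau(f)$. By \eqref{eq:intertwine}, the maps $\tilde g_\tau$ satisfy the three conclusions of the theorem, with $O_k(\eta)$ in place of $\eps$.

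It remains to bound the dimension, and only here do we use expansion. Fix $j$, and take $J=\{1,\dots,j\}$. By item 3 of the lemma, $Z_J$ is within $\eta$ of a linear combination of words whose supports contain $B$, and the combination does not depend on $X$. Consider one of these words, with support $B'\supseteq B$. If $\lambda$ is small enough, Corollary~\ref{cor:rank} approximates it, to any prescribed accuracy, by a block diagonal operator of bounded rank on each $B'$-fiber. Every $B$-fiber lies in a single $B'$-fiber. Restrict the ranges of these operators to each $B$-fiber, and add them over the words. We obtain a space of functions on each $B$-fiber, of dimension bounded in terms of $k$ and $m$, such that $Z_Jf$ is within $2\eta\norm f$ of the direct sum of these spaces.

For $\tau\in X(j)$, add the spaces belonging to the $j!$ orderings of $\tau$, and let $\cE_\tau$ be the image of the sum under symmetrization. Let $g_\tau(f)$ be the orthogonal projection of $\tilde g_\tau(f)$ to $\cE_\tau$. Since $\tilde g_\tau(f)$ is symmetric,
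\[
\sum_\tau p(\tau)\norm{g_\tau(f)-\tilde g_\tau(f)}^2\le2^k\cdot4\eta^2\norm f^2 .
\]
Projection does not increase norms, and $\norm L,\norm{H_\tau}\le k$. So the maps $g_\tau$ also satisfy the three conclusions with error $O_k(\eta)$. Choose $m$ large, and then $R'$ large.
\end{proof}

\section{Counting the Eigenvalues}

We prove item 1 of Theorem~\ref{thm:spectrum} separately for each of the two values of $R$, and then prove item 2. Call a face $\tau$ \emph{resonant} if $\spec H_\tau$ meets $I^\eps$. Including the empty face, there are at most $1+\cF(I^\eps)$ resonant faces. The constants $C_0,C_1,C_2$ below are absolute.

\subsection{A Bound Polynomial in the Accuracy}\label{sec:fixedk}

Call an operator $T$ on $L^2(\Omega)$ \emph{$(N,\eta)$-flat over $B$} if $\norm{T-T'}\le\eta$ for some $T'$ with $|T'|\le NP_B$. Such a $T'$ acts on each $B$-fiber by an integral kernel bounded by $N$.

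\begin{lemma}\label{lem:flat}
Let $a\in B$ and $|T|\le P_aP_{B-a}$. Let $0<\eta\le1$ and $N=(2^k/\eta)^{C_0}$. If $X$ is a $(1/N)$-expander, then $T$ and $T^*$ are $(N,\eta)$-flat over $B$.
\end{lemma}
\begin{proof}
Work on one $B$-fiber. Let $T_1=\sum_{i\le r}s_iu_iv_i^*$ be the part of $T$ with singular values $s_i\ge\eta/3$. By Corollary~\ref{cor:rank}, $r\le18\cdot2^k/\eta^2$. The set $Y$ on which $\sum_i|u_i|^2>N$ or $\sum_i|v_i|^2>N$ has measure at most $2r/N$. By the scalar case of \eqref{eq:mixing}, if $C_0$ is large then
\[
\norm{1_YT},\ \norm{T1_Y}\le2^k\big(\sqrt{2r/N}+\delta\big)\le\eta/3 .
\]
Take $T'=1_{Y^c}T_11_{Y^c}$.
\end{proof}

Fix a complex number $z$ with imaginary part $y\in(0,1]$, and put
\[
\Gamma_B=(z-M_B)^{-1},\qquad K_B=\sum_{B'\subseteq B}(-1)^{|B\setminus B'|}\Gamma_{B'},\qquad\Lambda=4^k/y .
\]
By M\"obius inversion, $\Gamma_B=\sum_{B'\subseteq B}K_{B'}$.

\begin{lemma}\label{lem:connected}
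Let $0<\eta\le\Lambda^{-4k}$ and $N=(1/\eta)^{C_1^k}$. If $X$ is a $(1/N)$-expander, then every $K_B$ is $(N,\Lambda^{4k}\eta)$-flat over $B$.
\end{lemma}
\begin{proof}
For $B\ne\emptyset$, put $G=\sum_{a\in B}P_aK_{B-a}$ and $\tilde G=\sum_{a\in B}K_{B-a}P_a$. Substitute $z-M_B=(z-M_{B'})-\sum_{a\in B\setminus B'}P_a$ in each term of $(z-M_B)K_B$. This gives $(z-M_B)K_B=G$, and similarly $K_B(z-M_B)=\tilde G$. Thus $K_B=\Gamma_BG=\tilde G\Gamma_B$, and so
\begin{equation}\label{eq:recursion}
K_B=\sum_{B'\subsetneq B}K_{B'}G+\tilde G\,\Gamma_B\,G .
\end{equation}
The operators $K_{B'},G,\tilde G,\Gamma_B$ all have norm at most $\Lambda$.

We show by induction on $j=|B|$ that $K_B$ is $(N_j,\Lambda^{4j}\eta)$-flat over $B$. Since $K_\emptyset=1/z$, we may take $N_0=\Lambda$. For the induction step put $e=\Lambda^{4(j-1)}\eta$. Let $K'$ be the approximation of $K_{B-a}$, and apply Lemma~\ref{lem:flat} to $P_aK'/N_{j-1}$ with accuracy $\eta/N_{j-1}$. It shows that $G$, and likewise $\tilde G$, is $(N',\Lambda e)$-flat over $B$, where
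\[
N'=kN_{j-1}(2^kN_{j-1}/\eta)^{C_0}.
\]
In \eqref{eq:recursion}, replace $K_{B'},G,\tilde G$ by their approximations. These have norm at most $2\Lambda$, so the total error is at most $6\Lambda^3e\le\Lambda^4e$. Each term of the sum becomes bounded entrywise by $N_{j-1}N'P_{B'}P_B=N_{j-1}N'P_B$. In the last term, $\Gamma_B$ is block diagonal and stands between two kernels bounded by $N'$, so the product has a kernel bounded by $\Lambda N'^2$. We may therefore take $N_j=2^kN_{j-1}N'+\Lambda N'^2\le(N_{j-1}/\eta)^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(1) with $R=(2/\eps)^{C^k}$]
Assume $I\neq\emptyset$. Put
\[
\varphi(x)=\max\{0,\,1-\operatorname{dist}(k-x,I)/\eps\},\qquad
K_B^\varphi=\sum_{B'\subseteq B}(-1)^{|B\setminus B'|}\varphi(M_{B'}).
\]
Then $\varphi(M_{[k]})=\sum_BK_B^\varphi$. The Poisson integral
\[
\varphi_y(x)=-\frac1\pi\int_{-1}^{k+1}\varphi(t)\operatorname{Im}\frac1{t+iy-x}\,dt
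\]
equals $\E\varphi(x+y\zeta)$ for a standard Cauchy variable $\zeta$. Hence $|\varphi-\varphi_y|\le\E\sqrt{y|\zeta|/\eps}=\sqrt{2y/\eps}$. Integrating Lemma~\ref{lem:connected}, we find that $K_B^\varphi$ is flat over $B$ with bound $(k+2)N$ and error at most $2^k\sqrt{2y/\eps}+(k+2)\Lambda^{4k}\eta$. Choose $y=\eps\,2^{-4k-7}$ and $\eta=\Lambda^{-4k-2}$, so that the error is at most $2^{-k-2}$.

A kernel bounded by $(k+2)N$ has Hilbert--Schmidt norm at most $(k+2)N$. So on each $B$-fiber, $K_B^\varphi$ is within $2^{-k-1}$ of an operator of rank at most $R_0=(2^{k+2}(k+2)N)^2$. The same is then true of its restriction $K_\tau$ to the symmetric functions $C(X_\tau)$. Explicitly,
\[
K_\tau g=\sum_{\rho\in X_\tau}(-1)^{|\rho|}\,\iota_\rho\,\varphi(M_{\tau\cup\rho})g_\rho,\qquad
\varphi(M)f=\sum_\tau\iota_\tau K_\tau f_\tau .
\]
In particular $K_\tau=0$ unless $\tau$ is contained in a resonant face.

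Replace each nonzero $K_\tau$ by its low rank approximation. Since $\sum_\tau p(\tau)\norm{f_\tau}^2=2^k\norm f^2$, we see that $\varphi(M)$ is within $1/2$ of an operator of rank at most $2^kR_0(1+\cF(I^\eps))$. But $\varphi(M)$ has $\cN(I)$ eigenvalues equal to $1$. Finally, $N\le2^kR_0\le(2/\eps)^{C^k}$ for large $C$.
\end{proof}

\subsection{A Bound Polynomial in the Dimension}

In this subsection all cochains are real. Fix $\mu\in I$. A \emph{test of level $j$} is a family $\chi=(\chi_\tau)_{\tau\in X(j)}$, where $\chi_\tau\in C(X_\tau)$ takes values in $[-1,1]$. The \emph{score} of $f\in C(X)$ on $\chi$ is $(\E_{\tau\in X(j)}\ip{\chi_\tau,f_\tau}^2)^{1/2}$.

\begin{lemma}[Descent]\label{lem:descent}
Let $0<s\le1/k$, $\alpha=C_2\ell^4/\eps^2$ and $s'=s^\alpha$. Let $X$ be an $s'$-expander and let $\chi$ be a test of level $j$. There are linear functionals on $C(X)$, one for each resonant face in $X(j)$, and at most $1/s'$ tests of level $j-1$, with the following property.

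Suppose that a unit $f$ is annihilated by the functionals, satisfies $\norm{(L-\mu)f}\le s'$, and has score at least $s$ on $\chi$. Then $j\ge1$, and $f$ has score at least $s'$ on one of the new tests.
\end{lemma}
\begin{proof}
\emph{Inverting $H_\tau-\mu$.} The operator $G=(1+H_\tau)^{-1}$ has nonnegative entries and row sums at most $1$. Put
\[
u=\frac1{1+\mu},\qquad\Theta=1-(G-u)^2,\qquad n=\big\lceil(\ell+2)^4\eps^{-2}\ln(2/s)\big\rceil,\qquad N=5^n.
\]
If $x\ge0$ and $|x-\mu|>\eps$, then $|\frac1{1+x}-u|\ge\eps/(\ell+2)^2$. So $\norm{\Theta^n}\le s/2$ when $\tau$ is not resonant. When $\tau$ is resonant, we impose the condition $\ip{\Theta^n\chi_\tau,f_\tau}=0$. These are the functionals.

Since $G-u=-uG(H_\tau-\mu)$, we have
\[
1-\Theta^n=(H_\tau-\mu)\Psi,\qquad\Psi=-uG(G-u)\sum_{i<n}\Theta^i .
\]
The operator $\Psi$ has norm at most $N$ on $L^\infty$. Thus $\chi'_\tau=\Psi\chi_\tau/N$ defines a test, and
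\[
\big(\E_\tau\ip{\chi'_\tau,(H_\tau-\mu)f_\tau}^2\big)^{1/2}\ge\frac s{2N}.
\]
For large $C_2$ we have $s'\le s/(4N)$. Now \eqref{eq:local} shows that $j\geq1$ and, by Cauchy--Schwarz, that
\begin{equation}\label{eq:step}
\Big(\E_{\rho\in X(j-1)}\E_{v\in X_\rho(1)}\ip{\chi'_{\rho+v},(\Dn f_\rho)|_{X_{\rho+v}}}^2\Big)^{1/2}\ge4\eta,\qquad\text{where }\eta=\frac s{16Nk}.
\end{equation}

\emph{Reducing to boundedly many tests.} For $\rho\in X(j-1)$, define $T:C^1(X_\rho)\to C^{k-j}(X_\rho)$ by
\[
Ta(\omega)=\E_{v\in X_{\rho\cup\omega}(1)}\chi'_{\rho+v}(\omega)\,a(v).
\]
The inner expectation in \eqref{eq:step} is $\norm{T^*\Dn f_\rho}^2$. Also $|T|\le S$, where $S$ is the operator of Lemma~\ref{lem:vertex} for $X_\rho$. Put $r=\lceil2k/\eta^4\rceil$ and $K=\sqrt{2kr}/\eta$. For large $C_2$ we have $k^2s'\le\eta^2/(2r)\le\eta^4/2$.

If $T$ has $r'\ge1$ singular values that are at least $\eta$, then Lemmas~\ref{lem:square} and~\ref{lem:vertex} give $\eta^4\le k/r'+k^2s'$. So $r'\le r$. Let $a_1,\dots,a_r$ be the corresponding right singular vectors, padded with zeros, and let $a_i'=a_i1_{|a_i|\le K}$. Then $\E|a_i-a_i'|\le1/K$. By Lemma~\ref{lem:vertex} again,
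\[
\norm{T(a_i-a_i')}^2\le k/K^2+k^2s'\le\eta^2/r .
\]
Therefore every $h\in C^{k-j}(X_\rho)$ satisfies
\[
\norm{T^*h}\le\Big(\sum_i\ip{Ta_i',h}^2\Big)^{1/2}+2\eta\norm h .
\]
The families $\chi^i_\rho=\Up Ta_i'/K$ are tests of level $j-1$, and they do not depend on $f$. Take $h=\Dn f_\rho$ and use \eqref{eq:step}. The squares of the scores of $f$ on these $r$ tests add up to at least $(2\eta/K)^2$, so one score is at least $2\eta/(K\sqrt r)$.

All of $N,1/\eta,r,K$ are at most $s^{-O(\ell^4/\eps^2)}$, so a large enough $C_2$ meets every requirement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(1) with $R=k^{(2\ell/\eps)^{C\ell}}$]
Put $s_0=k^{-\ell-2}$, $s_{i+1}=s_i^\alpha$ and $\gamma=s_{\ell+1}$, and suppose that $X$ is a $\gamma$-expander. Start with the test of level $\ell$ that is identically $1$. For $i=0,\dots,\ell$, apply Lemma~\ref{lem:descent} with $s=s_i$ to every test of level $\ell-i$ obtained so far. This produces at most $\gamma^{-\ell-1}$ tests in all, and so at most $\gamma^{-\ell-1}(1+\cF(I^\eps))$ functionals.

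Let $V$ be spanned by the eigenvectors of $L$ with eigenvalues in $I\cap[\mu-\gamma,\mu+\gamma]$. A unit $f\in V$ satisfies $\norm{(L-\mu)f}\le\gamma$ and $\ip{f,Lf}\le\ell$. Its score on the first test is $\norm{\Dn^{k-\ell}f}$, which is at least $s_0$ by Lemma~\ref{lem:garland}. If all the functionals annihilated $f$, we could descend to a test of level $0$, where Lemma~\ref{lem:descent} gives a contradiction. So $\dim V$ is at most the number of functionals.

The set $I$ is covered by at most $1+\ell/\gamma$ intervals $[\mu-\gamma,\mu+\gamma]$ with $\mu\in I$. For large $C$ we have $(1+\ell/\gamma)\gamma^{-\ell-1}\le R$, which also gives $1/R\le\gamma$.
\end{proof}

\subsection{The Converse}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}(2)]
Let $\tau\neq\emptyset$, and let $g$ be a unit eigenvector of $H_\tau$ with eigenvalue $\mu\in I$. Then $|\tau|\le\ell$, and $\psi_\tau=\iota_\tau g/\sqrt{p(\tau)}$ is a unit vector.

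Write $M=\sum_{\rho\in X(k-1)}Q_\rho$, where $Q_\rho$ is the orthogonal projection onto the indicator of the facets that contain $\rho$. The terms with $\rho\supseteq\tau$ send $\psi_\tau$ to $(k-\mu)\psi_\tau$. Any other $\rho$ lies in at most one facet $\sigma\supseteq\tau$, and then $\theta$-thickness gives $\norm{Q_\rho\psi_\tau}^2\le\theta\Pr[\sigma]\,|\psi_\tau(\sigma)|^2$. Every facet contains $k$ faces $\rho$. Hence
\[
\norm{(L-\mu)\psi_\tau}^2\le k\sum_{\rho\not\supseteq\tau}\norm{Q_\rho\psi_\tau}^2\le k^2\theta\le\eps^2/2 .
\]
So the spectral projection $\Pi$ of $L$ onto $I^\eps$ satisfies $\norm{\Pi\psi_\tau}^2\ge1/2$.

Choose one such $\psi_\tau$ for each of the $\cF(I)$ faces. A facet has at most $k^\ell$ nonempty subsets of size at most $\ell$, so $\sum_\tau|\ip{f,\psi_\tau}|^2\le k^\ell\norm f^2$ for all $f$. Summing over an orthonormal basis of the range of $\Pi$ gives $\cF(I)/2\le k^\ell\cN(I^\eps)$.
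\end{proof}

\subsection{Examples Without Strips}

We use Oppenheim's trickling down theorem~\cite{Opp}: if the graph of a complex is connected, and the graphs of all its vertex links have second eigenvalue at most $\lambda<1$, then its own second eigenvalue is at most $\lambda/(1-\lambda)$.

\begin{proof}[Proof of Corollary~\ref{cor:gaps}]
By Lemma~\ref{lem:garland}, $\spec H_\tau\subseteq\{1\}\cup[2-k^2\lambda,k]$ for every $\tau\ne\emptyset$. The first assertion follows from Theorem~\ref{thm:spectrum}, with $\ell=2$ and accuracy $\eps/2$.

For the second assertion, start with $k=3$. Fix $m$, and let $n$ be a large even number. The vertices are the elements of $[n]$ and the pairs $t=(s,c)$, where $s\in\{0,\frac1m,\dots,\frac{m-1}m\}$ and $c\in\{\pm1\}^n$ has sum $0$. The facets are the sets $\{t,u,w\}$ with distinct $u,w\in[n]$. Their weights are proportional to
\[
\frac{1-s\,c_uc_w}{n-1+s}.
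\]
The walk in the link of $t$ is
\[
A_t=\frac{\mathbf 1\mathbf 1^{\mathsf T}-s\,cc^{\mathsf T}-(1-s)}{n-1+s}.
\]
Its nontrivial eigenvalues are negative, and the eigenvalue of $c$ tends to $-s$ as $n\to\infty$. The nonzero eigenvalues of $M_t$ are those of $1+A_t$. So $H_t$ has an eigenvalue $2+s+o(1)$.

The link of $u\in[n]$ is a bipartite graph between the pairs $t$ and $[n]-u$, with uniform marginals. Let $h$ be a function of mean zero on $[n]-u$. The walk sends it to the function
\[
t\mapsto-\frac{s\,c_u}{n-1+s}\sum_wc_wh(w).
\]
Since $\E c_wc_{w'}=-1/(n-1)$ for $w\neq w'$, we have $\E(\sum_wc_wh(w))^2=n\norm h^2$. So this link has second eigenvalue at most $\sqrt n/(n-1)$.

For $k>3$, add $k-3$ vertices to each facet, chosen independently and uniformly from $k-3$ new sets of size $n$. A link of rank $2$ is then either one of the graphs above, or a complete bipartite graph with product weights. All links of rank at least $2$ are connected. By trickling down, the complex is an $o(1)$-expander as $n\to\infty$. It is also $O(1/n)$-thick.

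Each new coordinate adds to $H_t$ a commuting projection on a separate tensor factor. So $H_t$ has eigenvalues $2+s+i+o(1)$ for $i=0,\dots,k-3$. For each $s$ there are $\binom n{n/2}$ vertices $t$. Take $m\ge10/\eps$, apply Theorem~\ref{thm:spectrum}(2) with accuracy $\eps/10$, and let $n\to\infty$.
\end{proof}

\begin{thebibliography}{AHRS25}

\bibitem[ABS10]{ABS} S. Arora, B. Barak, and D. Steurer. Subexponential algorithms for unique games and related problems. FOCS 2010.

\bibitem[AHRS25]{AHRS} P. Anderson, S. B. Hopkins, A. Rajaraman, and D. Steurer. Faster MAX-CUT on bounded threshold rank graphs. arXiv:2511.11499.

\bibitem[AJT19]{AJT} V. L. Alev, F. G. Jeronimo, and M. Tulsiani. Approximating constraint satisfaction problems on high-dimensional expanders. FOCS 2019. arXiv:1907.07833.

\bibitem[AL20]{AL} V. L. Alev and L. C. Lau. Improved analysis of higher order random walks and applications. STOC 2020. arXiv:2001.02827.

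\bibitem[ALOV19]{ALOV} N. Anari, K. Liu, S. Oveis Gharan, and C. Vinzant. Log-concave polynomials II: High-dimensional walks and an FPRAS for counting bases of a matroid. STOC 2019. arXiv:1811.01816.

\bibitem[Arv77]{Arv} W. Arveson. Notes on extensions of $C^*$-algebras. \emph{Duke Math. J.} 44, 1977.

\bibitem[BH20]{BH} P. Br\"and\'en and J. Huh. Lorentzian polynomials. \emph{Ann. of Math.} 192, 2020.

\bibitem[BHKL20]{BHKL} M. Bafna, M. Hopkins, T. Kaufman, and S. Lovett. High dimensional expanders: Eigenstripping, pseudorandomness, and unique games. arXiv:2011.04658.

\bibitem[BHSV25]{BHSV} R.-D. Buhai, Y. Hua, D. Steurer, and A. V\'ari-Kakas. Finding colorings in one-sided expanders. arXiv:2508.02825.

\bibitem[BRS11]{BRS} B. Barak, P. Raghavendra, and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. FOCS 2011.

\bibitem[DD19]{DD} Y. Dikstein and I. Dinur. Agreement testing theorems on layered set systems. FOCS 2019.

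\bibitem[DDFH18]{DDFH} Y. Dikstein, I. Dinur, Y. Filmus, and P. Harsha. Boolean function analysis on high-dimensional expanders. RANDOM 2018.

\bibitem[DF79]{DF} P. G. Dodds and D. H. Fremlin. Compact operators in Banach lattices. \emph{Israel J. Math.} 34, 1979.

\bibitem[DK17]{DK} I. Dinur and T. Kaufman. High dimensional expanders imply agreement expanders. FOCS 2017.

\bibitem[GK22]{GK} R. Gotlib and T. Kaufman. Fine grained analysis of high dimensional random walks. arXiv:2208.03241.

\bibitem[GLL22]{GLL} T. Gur, N. Lifshitz, and S. Liu. Hypercontractivity on high dimensional expanders. STOC 2022.

\bibitem[HSW22]{HSW} J. Huh, B. Schr\"oter, and B. Wang. Correlation bounds for fields and matroids. \emph{J. Eur. Math. Soc.} 24, 2022.

\bibitem[KM17]{KM} T. Kaufman and D. Mass. High dimensional random walks and colorful expansion. ITCS 2017.

\bibitem[KO18]{KO} T. Kaufman and I. Oppenheim. High order random walks: Beyond spectral gap. RANDOM 2018. arXiv:1707.02799.

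\bibitem[Opp17]{Opp} I. Oppenheim. Local spectral expansion approach to high dimensional expanders part I: Descent of spectral gaps. arXiv:1709.04431.

\bibitem[RS78]{RS} M. Reed and B. Simon. \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.

\end{thebibliography}

\end{document}
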